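\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}

\title[The optimal step for ODE trajectories]{ODE trajectories as abnormal geodesics in Carnot groups of optimal step}
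\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, abnormal extremals, length minimizers, iterated integrals}
\subjclass[2020]{53C17, 22E25, 37N35}

\begin{document}

\begin{abstract}
We find the least step of a free Carnot group of rank $r$ in which the trajectories of all polynomial ODEs of degree $d\geq 1$ become abnormal. It is $2d+3$ for $r=2$ and $2d+2$ for $r\geq 3$. In step $2d+3$ the lifts also satisfy the Goh condition and are locally length-minimizing, and for these two properties that step is optimal in every rank. In addition, every compact arc of a trajectory lifts to a length minimizer in some finite step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a Carnot group of rank $r\geq 2$ and step $s$. Thus $G$ is simply connected, and its Lie algebra has a grading $\fg=\fg^{[1]}\oplus\dots\oplus\fg^{[s]}$ and is generated by a basis $X_1,\dots,X_r$ of $\fg^{[1]}$. We regard elements of $\fg$ as left-invariant vector fields. A locally absolutely continuous curve $\gamma$ is \emph{horizontal} with \emph{control} $u$ if
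\[
\dot\gamma(t)=\sum_{i=1}^r u_i(t)X_i(\gamma(t))
\]
almost everywhere. Its length is $\int|u|$, where $|\cdot|$ comes from a scalar product on $\RR^r$, arbitrary but fixed throughout. The curve is \emph{abnormal} if $u$ is a critical point of the map that sends a control to the endpoint of its curve.

Abnormal curves are the source of the regularity and Sard problems of sub-Riemannian geometry. They can minimize length without solving the geodesic equation \cite{Mon94,LS95}, and such minimizers need not be smooth \cite{CJM25}, even in Carnot groups \cite{CLN26}. Counterexamples to the Sard conjecture on manifolds have recently been announced \cite{LRT26,WZ26}. In low step there are positive results on both problems, obtained by analyzing the ODEs that abnormal curves satisfy \cite{BCJPS20,BV20}.

Hakavuori showed that in high step these ODEs can be arbitrary. To state his result, call a horizontal curve in the free Carnot group $F_{r,s}$ of rank $r$ and step $s$ a \emph{lift} of $\gamma$ if it has the same control as $\gamma$. When $s$ is at least the step of $G$, this is, up to left translation, the horizontal lift through the projection $F_{r,s}\to G$. Say that a polynomial vector field $P$ on $G$ has \emph{degree at most $d$} if its components $P_1,\dots,P_r$ along $X_1,\dots,X_r$ have weighted degree at most $d$. For $G=\RR^r$ this is the usual degree. By \cite[Theorems~1.1 and~4.1]{Hak20}, there is a step $s=s(r,d)$ such that all horizontal trajectories of all such fields have abnormal lifts in $F_{r,s}$.

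That step comes from a dimension count and grows quickly: it is $11$ for $(r,d)=(2,1)$ and $13\,529\,000$ for $(r,d)=(4,5)$. On the basis of computer experiments, \cite[Remark~5.2]{Hak20} suggests that there is a bound independent of $r$. We know of no later improvement. This leaves two questions:
\begin{itemize}
\item What is the least step in which every ODE of degree $d$ occurs?
\item Do the trajectories occur as length minimizers, or only as critical points?
\end{itemize}
Our main results answer both.

\begin{theorem}\label{thm:upper}
Let $\gamma$ be a nonconstant horizontal trajectory of a polynomial vector field of degree at most $d$ in a Carnot group of rank $r\geq 2$.
\begin{enumerate}
\item If $r\geq 3$, the lift of $\gamma$ to $F_{r,2d+2}$ is abnormal.
\item The lift of $\gamma$ to $F_{r,2d+3}$ is abnormal, satisfies the Goh condition, and is locally length-minimizing.
\end{enumerate}
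\end{theorem}

These properties persist in all higher steps. None of the steps can be lowered, for any rank and any positive degree, even when $G=\RR^r$.

\begin{theorem}\label{thm:lower}
Let $r\geq 2$ and $d\geq 1$, and let $\alpha_1,\dots,\alpha_r>0$ be linearly independent over $\mathbb{Q}$. Let $\gamma$ be the lift to $F_{r,s}$ of any nontrivial compact arc in $(0,\infty)^r$ of a trajectory of
\begin{equation}\label{eq:model}
\dot x_i=\alpha_i(x_i+x_i^d),\qquad i=1,\dots,r.
\end{equation}
\begin{enumerate}
\item If $s\leq 2d+1$, or if $r=2$ and $s=2d+2$, then $\gamma$ is not abnormal.
\item If $s\leq 2d+2$, then $\gamma$ does not satisfy the Goh condition and is not length-minimizing.
\item The curve $\gamma$ is not normal for any $s$.
\end{enumerate}
\end{theorem}

The optimal step in Hakavuori's theorem is therefore
\[
s(r,d)=\begin{cases}2d+3,& r=2,\\ 2d+2,& r\geq 3.\end{cases}
\]

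If the step may depend on the curve, local minimality improves to global minimality.

\begin{theorem}\label{thm:global}
Let $\gamma$ be a compact arc of a nonconstant horizontal trajectory of a polynomial vector field in a Carnot group of rank $r\geq2$. For all large enough $s$, the lift of $\gamma$ to $F_{r,s}$ is the unique length minimizer between its endpoints, up to reparametrization.
\end{theorem}

Le Donne and Z\"ust \cite{LZ21} proved that every path in $\RR^r$ can be approximated by projections of length minimizers of Carnot groups. For arcs of polynomial ODEs, Theorem~\ref{thm:global} removes the approximation.

The construction also applies to curves that do not solve an ODE. This gives a linear bound in the concatenation theorem \cite[Theorem~1.2]{Hak20}.

\begin{theorem}\label{thm:variety}
Let $G$ be a Carnot group of rank $r\geq 2$ and step $s$. If a nonzero polynomial of degree at most $q$ vanishes along a horizontal curve in $G$, then the lift of the curve to $F_{r,2q+1}$ is abnormal and satisfies the Goh condition. In particular, the concatenation of two abnormal curves of $G$ has such a lift in $F_{r,4s-3}$.
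\end{theorem}

The upper bounds start from the polynomial first integrals introduced in \cite{Hak20}. In place of the linear system solved there, we integrate a product of two first integrals and take the differential of the result as the covector. Integrating a square to produce an abnormal minimizer is an old device, going back to \cite{Mon94,LS95} and used in \cite{CJM25}. The closest instance is the step $5$ example of \cite{CLN26}, where the squared polynomial is a first integral of one particular planar linear ODE. Our minimality estimate adapts the argument of Liu and Sussmann \cite{LS95}; see \cite{AS95,AS99,Boa26} for general criteria of this kind. The lower bounds show that for the system \eqref{eq:model} every abnormal covector has to involve two first integrals. They use a criterion from \cite{DDMS11} for the linear independence of iterated integrals.

\subsection{Structure of the paper}
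Section~\ref{sec:prelim} recalls the description of extremals by abnormal polynomials and explains how a function determines a covector. Section~\ref{sec:products} constructs the covectors and proves the minimality estimate. Section~\ref{sec:obstructions} studies the system \eqref{eq:model}, with the key argument in Subsection~\ref{sub:key}. The four theorems are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:examples} summarizes the construction as an algorithm and applies it to examples from \cite{Hak20}.

\section{Abnormal polynomials and primitives}\label{sec:prelim}

\subsection{Extremals and abnormal polynomials}\label{sub:extremals}
A function on $G$ is a \emph{polynomial} if it is one in exponential coordinates. In its \emph{degree}, the coordinates of $\fg^{[k]}$ have weight $k$. Left translations preserve degrees, and each $X_i$ is homogeneous of degree $-1$. We write $\fg^{[\geq k]}=\bigoplus_{j\geq k}\fg^{[j]}$.

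\begin{definition}
The \emph{abnormal polynomial} of $Y\in\fg$ and $\lambda\in\fg^*$ is $P_Y^\lambda(g)=\lambda(\Ad_gY)$. A nonzero $\lambda$ is an \emph{abnormal covector} of a horizontal curve $\gamma$ if $P^\lambda_Y\circ\gamma\equiv0$ for all $Y\in\fg^{[1]}$. It is a \emph{Goh covector} if this also holds for all $Y\in\fg^{[2]}$. A curve satisfies the \emph{Goh condition} if it has a Goh covector.
\end{definition}

A horizontal curve is abnormal exactly when it has an abnormal covector, see \cite[Theorem~1.1]{LLMV13} and \cite[Corollary~2.14]{LMOPV16}. On a noncompact interval we take this as the definition, so one covector serves for the whole curve. A curve is \emph{normal} if, when it is parametrized by arc length, there is $\lambda\in\fg^*$ with
\begin{equation}\label{eq:normal}
\langle\dot\gamma,X_i\rangle=P^\lambda_{X_i}\circ\gamma,\qquad i=1,\dots,r.
\end{equation}
We use the following necessary condition of Agrachev and Sarychev \cite{AS99}, see also \cite[Section~12.3]{ABB20}.

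\begin{theorem}\label{thm:goh}
A length minimizer that is not normal satisfies the Goh condition.
\end{theorem}

A curve is \emph{locally length-minimizing} if every time has a neighborhood on which the curve minimizes length between its endpoints. All of these notions are invariant under left translation, so the choice of a lift is immaterial. They also pass from $F_{r,s}$ to $F_{r,s+1}$, since covectors can be pulled back and the projection preserves the length of horizontal curves.

\begin{remark}\label{rem:transfer}
Let $\gamma$ be a horizontal curve in $G$ and $\tilde\gamma$ a lift to $F_{r,s}$. For each polynomial $A$ on $G$ of degree at most $s$, there is a polynomial $\tilde A$ on $F_{r,s}$ of the same degree with $\tilde A\circ\tilde\gamma=A\circ\gamma$. Indeed, lift $\gamma$ and pull back $A$ to a free Carnot group that projects onto both $G$ and $F_{r,s}$. The pullback involves no coordinate of weight greater than $s$, so it descends to $F_{r,s}$, and a left translation accounts for the choice of $\tilde\gamma$.

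In particular, for $s\geq d$, a horizontal trajectory of a field of degree at most $d$ lifts to a trajectory of a field $\sum_{i=1}^rP_iX_i$ on $F_{r,s}$ with $\deg P_i\leq d$.
\end{remark}

\subsection{Primitives in free Carnot groups}
From now on $F=F_{r,s}$, its Lie algebra is $\ff$, and $x_1,\dots,x_r$ are the coordinates of weight one. The next lemma is \cite[Lemma~3.1]{Hak20} with the degrees recorded. We include a short proof.

\begin{lemma}\label{lem:primitive}
Let $1\leq k\leq s$ and $o\in F$. For all polynomials $A_1,\dots,A_r$ on $F$ of degree at most $k-1$, there is a unique polynomial $f$ of degree at most $k$ with $f(o)=0$ and $X_if=A_i$ for $i=1,\dots,r$.
\end{lemma}

\begin{proof}
Let $V_j$ be the space of homogeneous polynomials of degree $j$. By Witt's formula for the free Lie algebra \cite{Reu93},
\[
\sum_{j\geq0}(\dim V_j)t^j=\prod_{j=1}^s(1-t^j)^{-\dim\ff^{[j]}}\equiv\frac1{1-rt}\pmod{t^{s+1}}.
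\]
Thus $\dim V_j=r^j$ for $j\leq s$. For $1\leq j\leq s$, the map $V_j\to (V_{j-1})^r$ given by $f\mapsto(X_1f,\dots,X_rf)$ is injective, because the $X_i$ generate $\ff$. By the dimension count it is bijective. The constant term is fixed by $f(o)=0$.
\end{proof}

We write $f=\int\sum_iA_i\,\dd x_i$. The increment of $f$ along any horizontal curve is the integral of $\sum_iA_i\,\dd x_i$ over that curve. The base point $o$ will always lie on the curve under consideration.

For a trajectory $\gamma$ of $P=\sum_iP_iX_i$ with $\deg P_i\leq d<s$, set
\begin{equation}\label{eq:Qij}
Q_{ij}=\int(P_i\,\dd x_j-P_j\,\dd x_i),\qquad 1\leq i<j\leq r.
\end{equation}
These polynomials have degree at most $d+1$ and satisfy $PQ_{ij}=0$. Hence they vanish along $\gamma$.

\subsection{Covectors from functions}

\begin{lemma}\label{lem:covector}
Let $\gamma$ be a horizontal curve in $F$ with control $u$. Let $f$ be a smooth function such that, for almost every $t$,
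\begin{equation}\label{eq:flat}
\sum_{i=1}^ru_i(t)\,\dd(X_if)_{\gamma(t)}=0 .
\end{equation}
Then there is $\lambda\in\ff^*$ such that $P_Y^\lambda\circ\gamma=(Yf)\circ\gamma$ for all $Y\in\ff$.
\end{lemma}

\begin{proof}
Let $Y^R$ be the right-invariant field of $Y\in\ff$. It commutes with each $X_i$, so
\[
\frac{\dd}{\dd t}(Y^Rf)(\gamma(t))=\sum_iu_i(t)\,(Y^RX_if)(\gamma(t))=0 .
\]
Therefore $\lambda(Y):=(Y^Rf)(\gamma(t))$ does not depend on $t$. At a point $g$, the left-invariant field $Y$ agrees with $(\Ad_gY)^R$, which gives the claim.
\end{proof}

\section{Products of first integrals}\label{sec:products}

\subsection{Two different factors}

\begin{proposition}\label{prop:two}
Let $r\geq3$ and $s\geq 2d+2$. Every nonconstant trajectory $\gamma$ in $F$ of a field $\sum_iP_iX_i$ with $\deg P_i\leq d$ is abnormal.
\end{proposition}

\begin{proof}
Relabel the generators so that $P_1\circ\gamma\not\equiv0$, and set
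\[
f=\int Q_{12}\,(P_1\,\dd x_3-P_3\,\dd x_1).
\]
The coefficients of the integrand have degree at most $2d+1$, so Lemma~\ref{lem:primitive} applies. We have $X_if=Q_{12}\,X_iQ_{13}$. Since $Q_{12}$ vanishes along $\gamma$, the left side of \eqref{eq:flat} equals $(PQ_{13})\,\dd Q_{12}=0$.

Let $\lambda$ be given by Lemma~\ref{lem:covector}. Along $\gamma$ we have $P^\lambda_{X_i}=X_if=0$ and
\begin{equation}\label{eq:second-layer}
P^\lambda_{[X_i,X_j]}=(X_iQ_{12})(X_jQ_{13})-(X_jQ_{12})(X_iQ_{13}).
\end{equation}
For $(i,j)=(2,3)$ the right side is $P_1^2$. Hence $\lambda\neq0$.
\end{proof}

\subsection{Squares}
A single vanishing polynomial suffices if one more step is allowed. The case $k=0$ below gives the Goh condition, and larger $k$ gives its higher order analogues.

\begin{proposition}\label{prop:square}
Let $k\geq0$ and $s\geq 2q+2k+1$. Suppose that a nonzero polynomial of degree at most $q$ vanishes along a horizontal curve $\gamma$ in $F$. Then there is a nonzero $\lambda\in\ff^*$ such that $P_Y^\lambda\circ\gamma\equiv0$ for all $Y\in\ff^{[1]}\oplus\dots\oplus\ff^{[2k+2]}$.
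\end{proposition}

\begin{proof}
Let $Q$ be a nonzero polynomial of least degree that vanishes along $\gamma$. It is not constant, so after relabeling $X_2Q\neq0$. By minimality of the degree, $(X_2Q)\circ\gamma\not\equiv0$. Define
\[
S_0=Q,\qquad S_j=\int S_{j-1}\,\dd x_2\quad(1\leq j\leq k),\qquad f=\int S_k^2\,\dd x_1 .
\]
These polynomials have degree at most $2q+2k+1$.

Say that a function has \emph{order $m$} if all its derivatives $X_{i_1}\cdots X_{i_l}$ with $0\leq l<m$ vanish along $\gamma$. By induction $S_j$ has order $j+1$. Hence $S_k^2$ has order $2k+2$ and $f$ has order $2k+3$.

Each $X_if$ is $S_k^2$ or $0$, so its differential vanishes along $\gamma$ and Lemma~\ref{lem:covector} applies. Because of the order of $f$, the resulting $\lambda$ has the required vanishing property. Finally $X_2f=0$ and $X_2^{k+1}S_k=X_2Q$, so along $\gamma$
\[
(\ad_{X_2}^{2k+2}X_1)f=X_2^{2k+2}(S_k^2)=\binom{2k+2}{k+1}(X_2Q)^2 .
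\]
This is not identically zero, so $\lambda\neq0$.
\end{proof}

\subsection{A minimality estimate}
Let $P=\sum_iP_iX_i$, and put $Z=P/|P|$ where $P\neq0$. For a unit speed horizontal curve $\eta\colon[0,L]\to\{P\neq0\}$ define
\[
D(\eta)=\int_0^L|\dot\eta-Z|^2\,\dd t=2\int_0^L\bigl(1-\langle Z,\dot\eta\rangle\bigr)\,\dd t\leq 4L .
\]

\begin{proposition}\label{prop:rigid}
Let $\Gamma$ be an injective compact arc of a trajectory of $Z$. Suppose that near $\Gamma$ there are a smooth $\RR^k$-valued map $Q$, a smooth function $f$, and a smooth one-form $\beta$ such that
\begin{enumerate}
\item $Q=0$ on $\Gamma$, and the kernel of $\dd Q$ in each horizontal space is $\RR Z$;
\item $\dd f=|Q|^2\beta$ on horizontal vectors, and $\beta(Z)>0$.
\end{enumerate}
Then there are a bounded open set $U\supset\Gamma$ and $\delta>0$ with the following property. Let $\eta\colon[0,L]\to U$ be a unit speed horizontal curve with the same initial and final points as a subarc of $\Gamma$ of length $\ell\geq L$. If $D(\eta)<\delta$, then $\eta$ is that subarc.
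\end{proposition}

\begin{proof}
Since $\Gamma$ is compact and injective, it lies in a flow box of $Z$. Hence there is a smooth function $h$ near $\Gamma$ with $Zh=1$. On horizontal vectors, the form $\dd h-\langle Z,\cdot\rangle$ annihilates $Z$, and by (i) the components of $\dd Q$ span the annihilator of $Z$. So there is a smooth $\RR^k$-valued map $a$ with
\begin{equation}\label{eq:calibration}
\dd h(v)=\langle Z,v\rangle+a\cdot\dd Q(v)\qquad\text{for horizontal }v.
\end{equation}
Choose an open $U\supset\Gamma$ with compact closure in the domain of all these objects. There are $c,C>0$ such that, for all unit horizontal vectors $v$ over $U$,
\[
|\dd Q(v)|\leq C|v-Z|,\qquad|\dd a(v)|\leq C,\qquad\beta(v)\geq c-C|v-Z|^2 .
\]
The last inequality follows from a bound $\beta(v)\geq2c-C'|v-Z|$ and Young's inequality.

Write $D=D(\eta)$ and $y=Q\circ\eta$. Then $y(0)=y(L)=0$ and
\[
\|y\|_\infty^2\leq2\|y\|_2\|\dot y\|_2\leq2C\|y\|_2D^{1/2}.
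\]
The function $f$ is constant on $\Gamma$, so
\[
0=\int_0^L|y|^2\beta(\dot\eta)\,\dd t\geq c\|y\|_2^2-C\|y\|_\infty^2D .
\]
Together these give
\begin{equation}\label{eq:y}
\|y\|_2\leq2C^2c^{-1}D^{3/2}.
\end{equation}
The increment of $h$ along $\eta$ is $\ell$. Integrating \eqref{eq:calibration} along $\eta$, and the last term by parts, we get
\begin{equation}\label{eq:length}
\ell-L+\tfrac12D=-\int_0^Ly\cdot\dd a(\dot\eta)\,\dd t\leq C\ell_0^{1/2}\|y\|_2,
\end{equation}
where $\ell_0$ is the length of $\Gamma$. Hence $D\leq4C^3c^{-1}\ell_0^{1/2}D^{3/2}$. If $D<\delta:=c^2/(16C^6\ell_0)$, this forces $D=0$. Then $\eta$ is a trajectory of $Z$, and $L=\ell$ by \eqref{eq:y} and \eqref{eq:length}.
\end{proof}

\section{Obstructions in low step}\label{sec:obstructions}

In this section $P$ is the vector field of \eqref{eq:model} on $\RR^r$, that is,
\[
P=\sum_{i=1}^rP_i\partial_i,\qquad P_i=\alpha_ip(x_i),\qquad p(z)=z+z^d .
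\]
We fix a trajectory $x\colon I\to(0,\infty)^r$ on a nontrivial interval, and a time $t_0\in I$. Let $\Omega^k$ be the space of polynomial $k$-forms on $\RR^r$. In the degree of a form, both $x_i$ and $\dd x_i$ count as one.

\subsection{Invariants of the system}

\begin{lemma}\label{lem:invariants}
The field $P$ has the following properties.
\begin{enumerate}
\item The coordinates of a local solution starting from $z\in\CC^r$ with $\prod_ip(z_i)\neq0$ are algebraically independent over $\CC$.
\item If $g$ is a rational function and $Pg$ is a polynomial, then $g$ is a polynomial.
\item If $\Xi\in\Omega^2$ is closed and $\iota_P\Xi=0$, then $\Xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $d=1$, put $y(z)=z$ and $\nu=2$. If $d\geq2$, put $y(z)=p(z)/z^d$ and $\nu=1-d$. In both cases $py'=\nu y$, so along the solution
\[
y(x_i(t))=y(z_i)e^{\nu\alpha_it},\qquad y(z_i)\neq0 .
\]
Distinct monomials in these $r$ functions are exponentials with distinct exponents, so the functions are algebraically independent. The field generated by $x_1(t),\dots,x_r(t)$ therefore has transcendence degree $r$.

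(ii) Write $g=g_1/g_2$ in lowest terms over $\CC$. From $g_2^2\,Pg=g_2Pg_1-g_1Pg_2$ we see that $g_2$ divides $Pg_2$. Thus $g_2$ vanishes along every solution that starts in its zero set. By (i), this zero set is contained in $\{\prod_ip(x_i)=0\}$. Hence each irreducible factor of $g_2$ has the form $x_i-\zeta$ with $p(\zeta)=0$. At every such root, $p'(\zeta)$ is a nonzero integer.

Suppose that, say, $x_1-\zeta$ occurs with multiplicity $k\geq1$. Let $\tilde g=(x_1-\zeta)^kg$, and let $h(x_2,\dots,x_r)\neq0$ be the restriction of $\tilde g$ to $x_1=\zeta$. Restricting the identity
\[
(x_1-\zeta)^kPg=P\tilde g-k\alpha_1\frac{p(x_1)}{x_1-\zeta}\,\tilde g
\]
to $x_1=\zeta$ gives $Ph=k\alpha_1p'(\zeta)h$. It follows that $h^\nu\,y(x_1)^{-kp'(\zeta)}$ is a rational first integral of $P$. It is not constant, because it depends on $x_1$. This contradicts (i).

(iii) By Cartan's formula, the Lie derivative of $\Xi$ along $P$ is zero. Hence the lowest degree part of $\Xi$ has zero Lie derivative along $\sum_i\alpha_ix_i\partial_i$, which is proportional to the linear part of $P$. This Lie derivative is diagonal on monomial two-forms, with positive eigenvalues. So $\Xi=0$.
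\end{proof}

The integrands in \eqref{eq:Qij} belong to the space
\[
K=\{\kappa\in\Omega^1:\kappa(P)=0\}.
\]
The next lemma says that they span its part of lowest degree.

\begin{lemma}\label{lem:K}
If $\kappa\in K$ is nonzero, then $\dd\kappa\neq0$ and $\deg\dd\kappa\geq d+1$. In case of equality, $\kappa=\iota_P\xi$ for a two-form $\xi$ with constant coefficients.
\end{lemma}

\begin{proof}
Let $\bar\kappa$ and $\bar P$ be the parts of highest degree. Then $\bar\kappa(\bar P)=0$, and each $\bar P_i$ is a positive multiple of $x_i^d$.

Suppose that $\dd\bar\kappa=0$. Then $\bar\kappa=\dd h$ for a polynomial $h$ with $h(0)=0$ and $\bar Ph=0$. All trajectories of $\bar P$ in $(0,\infty)^r$ tend to the origin in backward time, so $h=0$, a contradiction. Thus $\dd\kappa\neq0$ and $\deg\dd\kappa=\deg\kappa$.

Write $\bar\kappa=\sum_ia_i\,\dd x_i$. Since $\sum_ia_i\bar P_i=0$, each monomial of $a_i$ is divisible by $x_j^d$ for some $j\neq i$. Hence $\deg\kappa\geq d+1$. In case of equality, $a_i=\sum_{j\neq i}\xi_{ji}\bar P_j$ with constants $\xi_{ji}$, and the same relation gives $\xi_{ij}=-\xi_{ji}$. So $\bar\kappa=\iota_{\bar P}\xi$ for a constant two-form $\xi$. The form $\kappa-\iota_P\xi\in K$ has degree at most $d$, and is therefore zero.
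\end{proof}

\subsection{Independence of iterated integrals}
By Lemma~\ref{lem:K}, the space $K$ contains no nonzero exact form. Fix a vector space decomposition
\[
\Omega^1=\dd\RR[x]\oplus W\qquad\text{with}\qquad K\subset W.
\]
Then $\dd$ maps $W$ isomorphically onto the closed forms in $\Omega^2$. The subspaces $W_j=\{\omega\in W:\deg\dd\omega\leq j\}$ are finite dimensional, and $W_1=0$.

Choose a basis $(\omega_a)_{a\in\cA}$ of $W$ that contains a basis of every $W_j$ and of every $W_j\cap K$. This is done inductively, by first adding a basis of a complement of $W_{j-1}\cap K$ in $W_j\cap K$ and then completing to a basis of $W_j$. Define
\[
\wt(a)=\deg\dd\omega_a,\qquad\cK=\{a\in\cA:\omega_a\in K\},\qquad\cB=\cA\setminus\cK .
\]
Every letter has weight at least $2$. By Lemma~\ref{lem:K}, the letters of $\cK$ have weight at least $d+1$.

For words $w$ in the alphabet $\cB$, define analytic functions on $I$ by
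\[
J_\emptyset=1,\qquad J_{wa}(t)=\int_{t_0}^tJ_w(\tau)\,\omega_a(\dot x(\tau))\,\dd\tau .
\]
By Lemma~\ref{lem:invariants}(i), restriction to the trajectory embeds the field $\RR(x)$ of rational functions into the meromorphic functions on $I$. Under this embedding $P$ becomes $\dd/\dd t$. The following lemma is an instance of the criterion of \cite{DDMS11}, and we give the argument in the present setting.

\begin{lemma}\label{lem:independence}
The functions $J_w$ are linearly independent over $\RR(x)$.
\end{lemma}

\begin{proof}
Suppose that there is a nontrivial relation $\sum_wg_wJ_w=0$. Choose one in which the greatest length $m$ of a word is minimal and, subject to this, the number of words of length $m$ is minimal. Then $m\geq1$. Normalize so that $g_v=1$ for some word $v$ of length $m$. Differentiation gives
\[
\sum_w\Bigl(Pg_w+\sum_{a\in\cB}g_{wa}\,\omega_a(P)\Bigr)J_w=0 .
\]
Here the coefficient of a word $w$ of length $m$ is $Pg_w$, which vanishes for $w=v$. By minimality, all coefficients of this relation vanish. In particular $g_w$ is a real constant whenever $w$ has length $m$.

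Now let $w$ be $v$ without its last letter. Then $Pg_w=-\sum_ag_{wa}\,\omega_a(P)$ is a polynomial, so $g_w$ is a polynomial by Lemma~\ref{lem:invariants}(ii). Therefore
\[
\dd g_w+\sum_{a\in\cB}g_{wa}\,\omega_a\in K .
\]
Since $\Omega^1=\dd\RR[x]\oplus K\oplus\operatorname{span}\{\omega_a:a\in\cB\}$, all the constants $g_{wa}$ vanish. This contradicts $g_v=1$.
\end{proof}

\subsection{A normal form for the lift}
Next we choose coordinates on $F=F_{r,s}$ in which lifting a curve involves only the forms $\omega_a$. The construction is in the spirit of Chen's power series connections \cite{Che77}. Let $\fn=\ff^{[\geq2]}$ and $N=\exp\fn$, so that $F/N=\RR^r$. Put $\fn_1=\fn$ and $\fn_{k+1}=[\fn,\fn_k]$.

\begin{lemma}\label{lem:normal-form}
There are a polynomial section $\sigma\colon\RR^r\to F$ of the projection and vectors $E_a\in\fn$, $a\in\cA$, only finitely many of them nonzero, with the following properties.
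\begin{enumerate}
\item If $n\colon I\to N$ solves $n^{-1}\dot n=\sum_a\omega_a(\dot x)E_a$, then $n(t)\sigma(x(t))$ is a lift of $x(t)$.
\item The $\fn$-valued two-form $R=\sum_{i<j}\Ad_\sigma[X_i,X_j]\,\dd x_i\wedge\dd x_j$ satisfies
\[
R=\sum_a\dd\omega_a\,E_a+\frac12\sum_{a,b}\omega_a\wedge\omega_b\,[E_a,E_b].
\]
\item The vectors $E_a$ span $\fn$ modulo $\fn_2$, and $E_a\in\ff^{[\geq\wt(a)]}+\fn_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=\sum_iX_i\,\dd x_i$. For any polynomial section $\sigma$, the polynomial one-form
\[
\Theta=\Ad_\sigma\theta-(\dd\sigma)\sigma^{-1}
\]
takes values in $\fn$. Let $j\geq2$, and let $\phi\colon\RR^r\to\ff^{[j]}$ be polynomial. Replacing $\sigma$ by $\exp(\phi)\sigma$ changes $\Theta$ into
\[
\Ad_{\exp\phi}\Theta-(\dd\exp\phi)\exp(-\phi)\equiv\Theta-\dd\phi\pmod{\ff^{[\geq j+1]}}.
\]
Start from $\sigma(x)=\exp(\sum_ix_iX_i)$, and remove in this way the $\dd\RR[x]$-component of $\Theta$ in the layers $j=2,\dots,s$ in turn. The result is a section with $\Theta\in W\otimes\fn$. Define the $E_a$ by $\Theta=\sum_a\omega_aE_a$.

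For $\gamma=n\,\sigma(x)$ we have $\gamma^{-1}\dot\gamma=\Ad_\sigma^{-1}(n^{-1}\dot n)+\sigma^{-1}\dd\sigma(\dot x)$. This equals $\theta(\dot x)$ when $n^{-1}\dot n=\Theta(\dot x)$, which proves (i). Claim (ii) is the transformation rule for curvature,
\[
\dd\Theta+\tfrac12[\Theta,\Theta]=\Ad_\sigma\bigl(\dd\theta+\tfrac12[\theta,\theta]\bigr)=R .
\]

For (iii), let $\mu\in\fn^*$ vanish on $\fn_2$. The group $N$ acts trivially on $\fn/\fn_2$, so $\mu(\Ad_g[X_i,X_j])$ depends only on the projection of $g$ to $\RR^r$. Writing $\ad_x=\sum_ix_i\ad_{X_i}$, we obtain from (ii)
\begin{equation}\label{eq:mu}
\sum_a\mu(E_a)\,\dd\omega_a=\mu(R)=\sum_{i<j}\sum_{l\geq0}\frac1{l!}\,\mu\bigl(\ad_x^l[X_i,X_j]\bigr)\,\dd x_i\wedge\dd x_j .
\end{equation}
If $\mu$ vanishes on all the $E_a$, then it vanishes on all the vectors $\Ad_g[X_i,X_j]$ with $g\in F$. These span the ideal generated by $\ff^{[2]}$, which is $\fn$. So the $E_a$ span $\fn$ modulo $\fn_2$.

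If instead $\mu$ vanishes on $\ff^{[\geq m]}$, then the right side of \eqref{eq:mu} has degree less than $m$. Thus $\sum_a\mu(E_a)\omega_a\in W_{m-1}$, and $\mu(E_a)=0$ for every letter of weight $m$. This proves the second part of (iii).
\end{proof}

Fix the lift $\gamma(t)=n(t)\sigma(x(t))$ with $n(t_0)$ equal to the identity. For a word $w=a_1\cdots a_m$ put $\ad_w=\ad_{E_{a_1}}\cdots\ad_{E_{a_m}}$. The forms $\omega_a$ with $a\in\cK$ vanish on $\dot x=P$, so
\[
\frac{\dd}{\dd t}\Ad_n=\Ad_n\sum_{a\in\cB}\omega_a(\dot x)\ad_{E_a}.
\]
Picard iteration gives the finite expansion
\begin{equation}\label{eq:expansion}
\Ad_{n(t)}=\sum_wJ_w(t)\ad_w ,
\end{equation}
in which only words in the alphabet $\cB$ occur.

\subsection{Covectors of the lift}\label{sub:key}

\begin{proposition}\label{prop:lower}
Let $\lambda$ be an abnormal covector of the lift $\gamma$ in $F_{r,s}$. Then $s\geq2d+2$. If $s=2d+2$, then $r\geq3$ and $\lambda$ is not a Goh covector.
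\end{proposition}

\begin{proof}
If $\lambda$ vanished on $\fn$, then $\lambda(X_i)=P^\lambda_{X_i}\circ\gamma=0$ for all $i$, and $\lambda$ would be zero. So there is a largest $k\geq1$ with $\lambda(\fn_k)\neq0$.

Differentiating $\lambda(\Ad_\gamma X_j)=0$ gives
\[
0=\lambda\Bigl(\Ad_\gamma\Bigl[\sum_iP_iX_i,X_j\Bigr]\Bigr)=\lambda\bigl(\Ad_nR(P,\partial_j)\bigr),\qquad j=1,\dots,r.
\]
By \eqref{eq:expansion} and Lemma~\ref{lem:independence}, the polynomial one-form $\lambda(\ad_w\iota_PR)$ is zero for every word $w$ in $\cB$. Take $w$ of length $k-1$. Then $\ad_w[E_a,E_b]\in\fn_{k+1}$, so Lemma~\ref{lem:normal-form}(ii) yields
\[
\iota_P\sum_{a\in\cA}\lambda(\ad_wE_a)\,\dd\omega_a=0 .
\]
By Lemma~\ref{lem:invariants}(iii) and the linear independence of the $\dd\omega_a$,
\begin{equation}\label{eq:one-letter}
\lambda(\ad_wE_a)=0\qquad\text{for all }w\in\cB^{k-1}\text{ and }a\in\cA .
\end{equation}

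By Lemma~\ref{lem:normal-form}(iii), the brackets of $k$ vectors $E_{a_1},\dots,E_{a_k}$ span $\fn_k$ modulo $\fn_{k+1}$. Consider any such bracket on which $\lambda$ is nonzero. By the Jacobi identity, it is a combination of right-nested brackets of the same vectors, with any prescribed one of them innermost. If at most one of the $a_i$ were in $\cK$, this would contradict \eqref{eq:one-letter}. Hence $a_i\in\cK$ for at least two indices $i$.

Again by Lemma~\ref{lem:normal-form}(iii), the bracket lies in $\ff^{[\geq m]}+\fn_{k+1}$ with $m=\sum_i\wt(a_i)$. As $\lambda(\fn_{k+1})=0$, we must have $\ff^{[\geq m]}\neq0$. Therefore
\[
s\geq m\geq2(d+1)+2(k-2)\geq2d+2 .
\]

Suppose now that $s=2d+2$. Then $k=2$. The antisymmetric matrix $c_{ab}=\lambda([E_a,E_b])$ is nonzero, and $c_{ab}\neq0$ only if both $a$ and $b$ are letters of $\cK$ of weight $d+1$. For such letters, Lemma~\ref{lem:K} gives $\omega_a=\iota_P\xi_a$ with linearly independent constant two-forms $\xi_a$. There must be at least two of them, so $r\geq3$.

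Assume in addition that $\lambda$ is a Goh covector. Then $\lambda(\Ad_nR(\partial_i,\partial_j))=0$ along the trajectory for all $i,j$. By Lemma~\ref{lem:independence}, the coefficient of $J_\emptyset$ vanishes, that is, $\lambda(R)=0$. By Lemma~\ref{lem:normal-form}(ii), the form
\[
\Xi=\sum_{a,b}c_{ab}\,\iota_P\xi_a\wedge\iota_P\xi_b
\]
is then exact. It also satisfies $\iota_P\Xi=0$, so $\Xi=0$ by Lemma~\ref{lem:invariants}(iii).

Consider the nonzero $4$-linear form $T=\sum_{a,b}c_{ab}\,\xi_a\otimes\xi_b$ on $\RR^r$. We have $\Xi(y,z)=2T(P,y,P,z)$, and the values of $P$ cover an open set. Hence $T(v,y,v,z)=0$ for all $v,y,z$. Thus $T$ changes sign under the transpositions $(12)$, $(34)$ and $(13)$ of its arguments. These generate the symmetric group, so $T$ is invariant under the even permutation $(13)(24)$. But this permutation changes the sign of $T$, because $c_{ab}=-c_{ba}$. So $T=0$, a contradiction.
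\end{proof}

\begin{lemma}\label{lem:not-normal}
The lift $\gamma$ is not normal in any $F_{r,s}$.
\end{lemma}

\begin{proof}
The unit speed control of $\gamma$ is $P/|P|$. If $\gamma$ were normal, then \eqref{eq:normal} and \eqref{eq:expansion} would show that $P_1/|P|$, restricted to the trajectory, lies in the $\RR[x]$-span of the $J_w$. This span is a ring, by the shuffle product formula for iterated integrals. Hence
\[
P_1^2=|P|^2\sum_wh_wJ_w\qquad\text{with }h_w\in\RR[x].
\]
Lemma~\ref{lem:independence} gives $P_1^2=|P|^2h_\emptyset$ in $\RR[x]$. This is impossible, since $P_1^2$ is a nonzero polynomial in $x_1$ alone, whereas $|P|^2$ depends on $x_2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The optimal step}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Remark~\ref{rem:transfer}, we may assume that $\gamma$ is a trajectory of $P=\sum_iP_iX_i$ in the free Carnot group of the stated step, with $\deg P_i\leq d$. Claim (i) is then Proposition~\ref{prop:two}.

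For (ii), let $s=2d+3$. Since $\gamma$ is not constant, $P$ vanishes nowhere on it. In particular some $Q_{ij}$ is nonzero. Proposition~\ref{prop:square} with $q=d+1$ and $k=0$ gives a Goh covector.

To prove local minimality, fix a time $t_0$ and put $o=\gamma(t_0)$. After relabeling, $P_1(o)\neq0$. Let $\Gamma$ be the restriction of $\gamma$ to a compact neighborhood of $t_0$, so small that $\Gamma$ is injective and $P_1\neq0$ on it. Set
\[
Q=(Q_{12},\dots,Q_{1r}),\qquad\beta=\operatorname{sign}(P_1(o))\,\dd x_1,\qquad f=\int|Q|^2\beta .
\]
The primitive exists in step $2d+3$ because $\deg|Q|^2\leq2d+2$. For $i,j\geq2$ we have $X_iQ_{1j}=\delta_{ij}P_1$. So near $\Gamma$ the map $\dd Q$ has rank $r-1$ on horizontal spaces, and its kernel there is $\RR Z$.

Let $U$ and $\delta$ be given by Proposition~\ref{prop:rigid}. Take a subarc of $\Gamma$ of length $\ell$ that contains $o$, and a unit speed horizontal curve $\eta$ of length at most $\ell$ with the same endpoints. Then $\eta$ stays within distance $2\ell$ of $o$, and $D(\eta)\leq4\ell$. If $\ell$ is small enough, $\eta$ lies in $U$ and $D(\eta)<\delta$. Hence $\eta$ is the subarc itself.
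\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prop:lower} gives (i), as well as the failure of the Goh condition in (ii). Claim (iii) is Lemma~\ref{lem:not-normal}. For $s\leq2d+2$ the curve is thus not normal and has no Goh covector. By Theorem~\ref{thm:goh} it is not length-minimizing.
\end{proof}

\subsection{Minimality of compact arcs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let the field have degree at most $d$. Let $\Gamma$ be the lift of the arc to $F=F_{r,3d+3}$, and let $\ell$ be its length. By Remark~\ref{rem:transfer}, it is an arc of a trajectory of $P=\sum_iP_iX_i$ with $\deg P_i\leq d$. Set
\[
Q=(Q_{ij})_{i<j},\qquad\beta=\sum_iP_i\,\dd x_i,\qquad f=\int|Q|^2\beta .
\]
Wherever $P\neq0$, we have $\beta(Z)>0$, and the horizontal kernel of $\dd Q$ is $\RR Z$. The arc $\Gamma$ is injective, since the polynomial $\int\beta$ strictly increases along it. Let $U$ and $\delta$ be given by Proposition~\ref{prop:rigid}.

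Choose a continuous $\chi\colon F\to[0,1]$ with compact support in $U$ and with $\chi=1$ on $\Gamma$. Let $\rho>0$ be the sub-Riemannian distance from its support to $F\setminus U$. Fix $\varepsilon>0$ with $2\varepsilon\ell<\rho$ and $8\varepsilon\ell<\delta$. The closed ball $B$ of radius $\ell$ around the initial point of $\Gamma$ is compact. By the Weierstrass theorem, there are polynomials $A_i$ on $F$ such that $\omega=\sum_iA_i\,\dd x_i$ satisfies
\[
|\omega(v)-\langle\chi Z,v\rangle|\leq\varepsilon
\]
for all unit horizontal vectors $v$ over $B$. Here $\chi Z$ is extended by zero outside $U$.

Let $s\geq3d+3$ be greater than the degrees of all the $A_i$. Take a unit speed horizontal curve in $F_{r,s}$ of length $L\leq\ell$ that joins the endpoints of the lift of $\Gamma$, and let $\eta$ be its projection to $F$. By Lemma~\ref{lem:primitive}, the form $\omega$ has a primitive on $F_{r,s}$, so $\int_\eta\omega=\int_\Gamma\omega\geq(1-\varepsilon)\ell$. Since $\eta$ lies in $B$, it follows that
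\begin{equation}\label{eq:defect}
\int_0^L\bigl(1-\langle\chi Z,\dot\eta\rangle\bigr)\,\dd t\leq2\varepsilon\ell .
\end{equation}

The integrand is nonnegative, and equals $1$ outside the support of $\chi$. To leave $U$, the curve $\eta$ would have to spend time at least $\rho$ outside that support. So \eqref{eq:defect} shows that $\eta$ stays in $U$. For $\chi\in[0,1]$ and $z\in[-1,1]$ we have $1-z\leq2(1-\chi z)$. Hence \eqref{eq:defect} also gives $D(\eta)\leq8\varepsilon\ell<\delta$. By Proposition~\ref{prop:rigid}, $\eta$ is $\Gamma$. The curve in $F_{r,s}$ therefore has the same initial point and unit speed control as the lift of $\Gamma$, and the two coincide.
\end{proof}

\begin{remark}
The step in Theorem~\ref{thm:global} has to depend on the arc. A circle is a trajectory of a linear ODE. If it is traversed $m$ times, its lift from the identity of $F_{r,s}$ ends at $\exp(mY)$ for a fixed $Y\in\ff^{[\geq2]}$. This point is at distance $O(\sqrt m)$ from the identity, while the length of the lift is proportional to $m$.
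\end{remark}

\subsection{Algebraic constraints and concatenations}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
The first claim follows from Remark~\ref{rem:transfer} and Proposition~\ref{prop:square} with $k=0$.

Each of the two pieces of a concatenation is a left translate of an abnormal curve, so it has an abnormal covector $\lambda$. The vectors $\Ad_gX_i$ span $\fg$, so some $P^\lambda_{X_i}$ is a nonzero polynomial. It has degree at most $s-1$ and vanishes on that piece. The product of two such polynomials vanishes on the concatenation, and the first claim applies with $q=2s-2$.
\end{proof}

\section{Examples}\label{sec:examples}

The covectors of Section~\ref{sec:products} are obtained by integration and differentiation alone.

\begin{algorithm}\label{alg}
Input: a trajectory of $\sum_iP_iX_i$ with $\deg P_i\leq d$, and a point $o$ on it, with the generators ordered so that $P_1(o)\neq0$. Output: an abnormal covector $\lambda$ of the lift, translated so that $o$ becomes the identity.
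\begin{enumerate}[label=\arabic*.]
\item Compute $Q=\int(P_1\,\dd x_2-P_2\,\dd x_1)$ with base point $o$.
\item For a Goh covector in step $2d+3$, put $f=\int Q^2\,\dd x_1$. For an abnormal covector in step $2d+2$ when $r\geq3$, put $f=\int Q\,(P_1\,\dd x_3-P_3\,\dd x_1)$.
\item Set $\lambda(Y)=(Yf)(o)$.
\end{enumerate}
\end{algorithm}

Table~\ref{table} compares the optimal steps with the earlier bounds. In the headings below, as in \cite{Hak20}, the label r2s5 stands for rank $2$ and step $5$.

\begin{table}[hbtp]
\centering\small
\begin{tabular}{r|lllll}
$r\backslash d$&1&2&3&4&5\\\hline
2&5 (11)&7 (38)&9 (172)&11 (577)&13 (2372)\\
3&4 (89)&6 (724)&8 (6034)&10 (46036)&12 (365813)\\
4&4 (386)&6 (5322)&8 (73109)&10 (983505)&12 (13529000)
\end{tabular}
\medskip
\caption{The optimal step $s(r,d)$, with the bound of \cite{Hak20} in parentheses.}
\label{table}
\end{table}

\begin{remark}
The computations in \cite{Hak20} found covectors in step $7$ for $d=1$ and in step $13$ for $d=2$. They impose the stronger requirement that $Q$ divide all abnormal polynomials of layer $m=d+2$. This requirement is met in every rank by $f=\int Q^m\,\dd x_1$.

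Indeed, for $Y\in\ff^{[\geq m]}$ we have $Y^RQ=0$, so $Y^Rf$ is constant and $P_Y^\lambda=Yf$ on the whole group. For $Y\in\ff^{[m]}$, this is a combination of derivatives of order $m-1$ of $Q^m$, and hence a multiple of $Q$. Moreover $(\ad_{X_2}^mX_1)f=m!\,P_1^m$ along the trajectory, so $\lambda$ is nonzero on $\ff^{[\geq m]}$. The degree of $f$ is at most $(d+1)(d+2)+1$, which equals $7$ for $d=1$ and $13$ for $d=2$.
\end{remark}

\subsection{A logarithmic spiral (r2s5)}
The spiral $e^{-t}(\cos t,\sin t)$ solves the ODE with $P_1=-x_1-x_2$ and $P_2=x_1-x_2$. Add its center, parametrize by arc length, and lift the center to the identity. Use coordinates on $F_{2,2}$ in which $X_1=\partial_1$ and $X_2=\partial_2+x_1\partial_{12}$. As in \cite[Section~5.1]{Hak20}, the polynomial
\[
Q=\tfrac12(x_1-x_2)^2+2x_{12}
\]
vanishes along the lift. Take $f=-\frac12\int Q^2\,\dd x_1$ with the identity as base point, and write $X_{i_1\cdots i_k}=[X_{i_1},[\dots,X_{i_k}]]$. Then
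\begin{align*}
X_{12}f&=(x_1+x_2)Q,\\
X_{112}f&=x_1^2-x_2^2+3Q,\\
X_{212}f&=(x_1+x_2)^2+Q .
\end{align*}
The resulting Goh covector is supported on the fifth layer, where
\begin{align*}
\lambda(X_{11112})&=5,&\lambda(X_{21112})&=-3,&\lambda([X_{12},X_{112}])&=6,\\
\lambda(X_{22112})&=1,&\lambda(X_{22212})&=3,&\lambda([X_{12},X_{212}])&=2 .
\end{align*}
By Theorem~\ref{thm:upper}, the lift to $F_{2,5}$ is locally length-minimizing away from the center. The theorem makes no claim about minimality at the center, which is an equilibrium.

\subsection{The Hawaiian earring (r2s7)}
With the origin removed, the circles of the Hawaiian earring are trajectories of $\dot z=z^2$. The polynomial $Q_{12}$ of this ODE has degree $3$. It is constant along the lift of each circle, and hence along the lift of a curve that runs through all of them in succession. By Theorem~\ref{thm:variety}, that curve has an abnormal lift in $F_{2,7}$. The step found in \cite{Hak20} was $13$.

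\subsection{The Lorenz butterfly (r3s6)}
For the Lorenz system
\[
P=\bigl(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\bigr),
\]
the general bound of \cite{Hak20} is $724$, and a computer calculation there gave step $13$ for one trajectory. Algorithm~\ref{alg} gives an abnormal covector in $F_{3,6}$ for every nonconstant trajectory. By \eqref{eq:second-layer}, along the lift it satisfies
\[
\bigl(P^\lambda_{[X_2,X_3]},\,P^\lambda_{[X_3,X_1]},\,P^\lambda_{[X_1,X_2]}\bigr)=P_1\cdot(P_1,P_2,P_3),
\]
with the generators ordered as in the algorithm. One step higher, in $F_{3,7}$, every nonconstant trajectory of the Lorenz system lifts to a locally length-minimizing abnormal curve.

\end{document}
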